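\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{proposition}[definition]{Proposition}

\begin{document}

\title{\bf The $Q$-polynomial distance-regular graphs with $c_2=1$ and diameter at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be a $Q$-polynomial distance-regular graph with diameter $D\geq 4$.
Suppose that any two vertices at distance two have a unique common neighbor, so that $c_2=1$.
We show that $\Gamma$ is a cycle or an Odd graph. The bound on $D$ is best possible.
It follows that no $Q$-polynomial distance-regular graph with $D\geq 4$ has girth five.
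The main step is an integrality result for the dual eigenvalues, which we obtain by applying
the balanced set condition to three vertices of a hexagon.
\end{abstract}

\section{Introduction}

A central problem about distance-regular graphs is to classify those that are $Q$-polynomial;
see \cite{bannai, bcn} and \cite[Section~18]{dkt}. This paper treats the graphs with
intersection number $c_2=1$, that is, the graphs that contain no cycle of length four.
\medskip

\noindent Part of this case has been studied in terms of the girth. Let $\Gamma$ be a $Q$-polynomial
distance-regular graph with diameter $D\geq 3$ and valency $k\geq 3$. Lewis \cite{lewis} proved that the
girth of $\Gamma$ is at most six. The girth is six exactly when $c_2=1$ and $a_1=a_2=0$.
Building on \cite{caughman, lang, mikBip}, Miklavi\v{c} \cite{mikSix} showed that in this case $\Gamma$ is an
Odd graph or a generalized hexagon of order $(1,k-1)$. This leaves the graphs with $c_2=1$ and $a_2\neq 0$,
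which have girth three or five.
\medskip

\noindent For those graphs, the results known to us require additional structure.
De Bruyn and Vanhove \cite{dbv} classified the thick $Q$-polynomial regular near $2D$-gons with $D\geq 4$.
For graphs with classical parameters, $c_2=1$ and $D\geq 4$, Weng \cite{weng} excluded $a_2>a_1>1$, and
Huang, Pan and Weng \cite{hpw} excluded $a_2>a_1=0$.
The $Q$-polynomial graphs without parallelograms were related to classical parameters by Liang and Weng \cite{liang}.
\medskip

\noindent Here we assume only that $\Gamma$ is $Q$-polynomial with $c_2=1$ and $D\geq 4$, and we prove that
$\Gamma$ is a cycle or an Odd graph. This is Theorem \ref{thm:main}. Our method is as follows.
Up to an affine transformation, the dual eigenvalues are determined by two real numbers $g,t$,
and $t=0$ corresponds to classical parameters. We show that if $a_2\neq 0$ and $t\neq 0$,
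then $\Gamma$ contains a hexagon with a main diagonal of length two and a main diagonal of length three.
Such a hexagon forces $g,t$ to be integers. For integral $g,t$ we then rule out the
intersection numbers. The case $t=0$ is handled mostly with existing results, and
for $a_2=0$ we quote \cite{lewis, mikSix}. We do not classify the graphs with $D=3$.
\medskip

\noindent Here is an outline. Section 2 gives the background.
Section 3 introduces $g,t$, and Section 4 contains the integrality result.
Section 5 gives some formulas and inequalities for $t\neq 0$, which we use in
Sections 6, 7 to eliminate that case. Section 8 eliminates $t=0$.
Section 9 contains the classification, and Section 10 has some comments and open problems.
A calculation is deferred to Section 11.

\section{Distance-regular graphs}

We begin by fixing notation. General references are \cite{bannai, bcn, dkt}.
\medskip

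\noindent Let $\Gamma$ be a finite connected simple graph with vertex set $X$, distance function $\partial$,
and diameter $D\geq 3$. Write $\Gamma_i(x)$ for the set of vertices at distance $i$ from $x$, and put $\Gamma(x)=\Gamma_1(x)$.
We take $\Gamma$ to be {\it distance-regular}. Thus for $\partial(x,y)=i$, the numbers $c_i$, $a_i$, $b_i$ of neighbors
of $x$ in $\Gamma_{i-1}(y)$, $\Gamma_i(y)$, $\Gamma_{i+1}(y)$ depend only on $i$. Their sum is the valency $k$.
We have $c_0=a_0=b_D=0$, and $c_i, b_{i-1}$ are positive for $1\leq i\leq D$.
\medskip

\noindent We view $X$ as an orthonormal basis of a real inner product space.
Let $A$ be the adjacency matrix and let $J$ be the all ones matrix.
Let $E_0=\vert X\vert^{-1}J, E_1,\ldots,E_D$ be the orthogonal projections onto the eigenspaces of $A$, with
eigenvalues $\theta_0=k,\theta_1,\ldots,\theta_D$. This ordering is {\it $Q$-polynomial} whenever each $E_i$ is a
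polynomial of degree $i$ in $E_1$, with respect to the entrywise product $\circ$.
We fix such an ordering, and write $E=E_1$ and $\theta=\theta_1$. The {\it dual eigenvalues} $\theta^*_i$ are defined by
\begin{align}
\langle Ex,Ey\rangle=E_{xy}=\vert X\vert^{-1}\theta^*_{\partial(x,y)} \qquad \qquad (x,y\in X). \label{eq:ip}
\end{align}
They are mutually distinct, and the largest one is $\theta^*_0=m$, the rank of $E$.

\begin{lemma} \label{lem:basic}
The following hold.
\begin{enumerate}
\item[\rm (i)] There is a real $\beta$ such that $\theta^*_{i-1}-\beta\theta^*_i+\theta^*_{i+1}$ is constant for $1\leq i\leq D-1$.
\item[\rm (ii)] $c_i\theta^*_{i-1}+a_i\theta^*_i+b_i\theta^*_{i+1}=\theta\theta^*_i$ for $0\leq i\leq D$.
\item[\rm (iii)] There is a polynomial $\phi$ of degree at most one such that
\begin{align*}
c_i\theta^{*2}_{i-1}+a_i\theta^{*2}_i+b_i\theta^{*2}_{i+1}=\theta_2\theta^{*2}_i+\phi(\theta^*_i) \qquad \qquad (0\leq i\leq D).
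\end{align*}
\end{enumerate}
\end{lemma}
\begin{proof} For (i), (ii) see \cite[Sections~4.1, 8.1]{bcn}. The matrix $E\circ E$ is a linear combination of $E_0,E_1,E_2$.
So $(A-\theta_2I)(E\circ E)$ is a linear combination of $J,E$, and this is (iii).
\end{proof}

\noindent For $\partial(x,z)=h\geq 1$ define $\mathcal A(x,z)=\Gamma(x)\cap\Gamma_h(z)$, a set of size $a_h$.
We will need the following instance of the balanced set condition.

\begin{lemma} \label{lem:bal} {\rm (See \cite[Theorem~3.3]{terNew}.)}
For $\partial(x,z)=h\geq 1$,
\begin{align*}
\sum_{\xi\in\mathcal A(x,z)}E\xi-\sum_{\xi\in\mathcal A(z,x)}E\xi
=a_h\,\frac{\theta^*_1-\theta^*_h}{\theta^*_0-\theta^*_h}\,(Ex-Ez).
\end{align*}
\end{lemma}

\section{The parameters $g$ and $t$}

Sections 3--8 take place in the following setting.

\begin{assumption} \label{ASSUME} \rm
The distance-regular graph $\Gamma$ has $D\geq 3$, $c_2=1$, and $a_2\neq 0$. A $Q$-polynomial ordering is fixed as in Section 2.
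\end{assumption}

\noindent Since $c_2=1$, the common neighbors of two adjacent vertices are mutually adjacent.
Hence each $\Gamma(x)$ induces a disjoint union of cliques of size $a_1+1$. We call these the {\it blocks} of $\Gamma(x)$.
There are at least two blocks, because $b_1>0$.

\begin{definition} \rm
Put
\begin{align*}
s_i=\frac{\theta^*_0-\theta^*_i}{\theta^*_2-\theta^*_3}\quad (0\leq i\leq D), \qquad \qquad d_i=s_i-s_{i-1}\quad (1\leq i\leq D).
\end{align*}
By Lemma \ref{lem:basic}(i), $d_{i-1}+d_{i+1}=\beta d_i$ for $2\leq i\leq D-1$.
We use this recurrence to define $d_i$ for all integers $i$, and we put $e_i=d_i+d_{i+1}$.
\end{definition}

\begin{definition} \label{def:par} \rm
Put
\begin{align*}
&g=d_2, \qquad G=g+1, \qquad t=d_1-g^2, \qquad n=s_2,\\
&\omega=a_2/n, \qquad p=b_2/n, \qquad \pi=g^2\omega-d_1-ga_1.
\end{align*}
\end{definition}

\noindent Observe that $d_3=1$. The $s_i$ are mutually distinct, so $g$, $n$, and $G=s_3-s_1$ are nonzero. The recurrence gives
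\begin{align}
n=d_1+g=gG+t, \qquad d_4=\frac{t+1}{g}, \qquad \beta=g+d_4, \qquad d_5=t+d_4^2. \label{eq:d}
\end{align}
Part (iii) of the next lemma is a form of a known formula for Leonard pairs; compare \cite{tv}.

\begin{lemma} \label{lem:poly}
The following hold for $0\leq i\leq D$:
\begin{enumerate}
\item[\rm (i)] $b_id_{i+1}-c_id_i=kd_1-(k-\theta)s_i$;
\item[\rm (ii)] $b_id_{i+1}^2+c_id_i^2=S(s_i)$;
\item[\rm (iii)] $a_id_id_{i+1}=s_i\bigl(ga_1+(\omega-a_1)(s_i-d_1)\bigr)$.
\end{enumerate}
Here $S$ is a polynomial of degree at most two, whose quadratic coefficient $\lambda$ satisfies
\begin{align}
\lambda=k-2\theta+\theta_2=(\beta-2)\theta-\omega+a_1. \label{eq:lambda}
\end{align}
\end{lemma}
\begin{proof}
Put $u=\theta^*_0/(\theta^*_2-\theta^*_3)$. By Lemma \ref{lem:basic}(ii), the left side of (i) is $(k-\theta)(u-s_i)$.
The case $i=0$ gives
\begin{align}
(k-\theta)u=kd_1, \label{eq:u}
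\end{align}
and (i) follows. Expanding $c_i(\theta^*_{i-1}-\theta^*_i)^2+b_i(\theta^*_{i+1}-\theta^*_i)^2$ with Lemma \ref{lem:basic}(ii),(iii),
we get (ii) and the first expression for $\lambda$. By induction on $i$,
\begin{align*}
d_{i+1}-d_i&=(\beta-2)s_i+d_1-d_0,\\
d_id_{i+1}&=(\beta-2)s_i^2+2(d_1-d_0)s_i+d_0d_1.
\end{align*}
Moreover
\begin{align*}
a_id_id_{i+1}=kd_id_{i+1}-S(s_i)+(d_{i+1}-d_i)(b_id_{i+1}-c_id_i).
\end{align*}
So $a_id_id_{i+1}$ is a polynomial in $s_i$ of degree at most two, with quadratic coefficient $(\beta-2)\theta-\lambda$.
The two sides of (iii) agree for $i=0,1,2$, so the two polynomials are equal. This gives (iii) and the second expression for $\lambda$.
\end{proof}

\begin{lemma} \label{lem:low}
We have
\begin{align}
(\theta+1)d_1&=b_1g, & tb_2&=n\pi, \label{eq:tb}\\
k&=n(p+\omega)+1, & k-\theta&=(p+\omega)d_1-p+1. \label{eq:k}
\end{align}
\end{lemma}
\begin{proof}
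Since $c_2=1$, we have $k=b_2+a_2+1$ and $b_1=b_2+a_2-a_1$. This gives the formula for $k$.
The formulas involving $\theta$ are Lemma \ref{lem:poly}(i) for $i=1,2$. Eliminating $\theta$ between these two instances gives
\begin{align*}
n(b_1g-d_1)=gkd_1+d_1(b_2-g).
\end{align*}
After substituting for $k$ and $b_1$, this becomes $tb_2=g^2a_2-n(d_1+ga_1)=n\pi$.
\end{proof}

\section{An integrality result}

In this section we show that $g,t$ are integers if $t\neq 0$.
We pair the equation in Lemma \ref{lem:bal} with $Ew$ for a third vertex $w$.
This way of relating triple intersection numbers is well established; see for instance \cite{mikZero, terKite, terHom}.
By \eqref{eq:ip} we get, for $\partial(x,z)=h\geq 1$,
\begin{align}
\sum_{\xi\in\mathcal A(x,z)}s_{\partial(\xi,w)}-\sum_{\xi\in\mathcal A(z,x)}s_{\partial(\xi,w)}
=a_h\,\frac{s_h-d_1}{s_h}\,\bigl(s_{\partial(x,w)}-s_{\partial(z,w)}\bigr). \label{eq:bal}
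\end{align}
For $h=2$ the coefficient on the right is $g\omega$. Recall that $s_1=n-g$, $s_2=n$, $s_3=n+1$.

\begin{lemma} \label{lem:hex}
Let $x_1,x_2,x_3$ be mutually at distance two. Let $y_1$ be the common neighbor of $x_2,x_3$, and let $y_2$ be the common
neighbor of $x_1,x_3$. If $\partial(x_1,y_1)=2$ and $\partial(x_2,y_2)=3$, then $g$ is an integer.
\end{lemma}
\begin{proof}
Apply \eqref{eq:bal} with $(x,z,w)=(x_1,x_2,x_3)$. The right side is zero.
Since $y_2\notin\mathcal A(x_1,x_2)$, every vertex of $\mathcal A(x_1,x_2)$ is at distance two or three from $x_3$.
So the first sum lies in $a_2n+\mathbb Z$. The set $\mathcal A(x_2,x_1)$ contains $y_1$, and its other vertices are at distance two or three from $x_3$.
So the second sum lies in $a_2n-g+\mathbb Z$. Hence $g\in\mathbb Z$.
\end{proof}

\noindent To find such vertices, we interpret $\pi$ as a count.

\begin{lemma} \label{lem:pi}
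Let $x,z$ be at distance two, with common neighbor $y$. If $a_1>0$, let $w$ be a common neighbor of $x,y$.
If $a_1=0$, let $w\in\mathcal A(x,z)$. Then $\partial(w,z)=2$, and exactly $\pi$ vertices of $\mathcal A(z,x)$ are at distance three from $w$.
In particular $\pi$ is an integer and $0\leq\pi\leq b_2$.
\end{lemma}
\begin{proof}
Since $c_2=1$, every common neighbor of $x,y$ lies in $\mathcal A(x,z)$. So $\partial(w,z)=2$ in both cases,
and the right side of \eqref{eq:bal} is $-g^2\omega$. Let $\pi'=\vert\mathcal A(z,x)\cap\Gamma_3(w)\vert$, and note that $\pi'\leq b_2$.

Suppose that $a_1>0$. Then $w$ has $a_1-1$ neighbors in $\mathcal A(x,z)$. It has none in $\mathcal A(z,x)$, because $y$ is the only common neighbor of $w,z$.
The left side of \eqref{eq:bal} is
\begin{align*}
(a_1-1)d_1+(a_2-a_1)n-(a_2n+\pi')=-d_1-ga_1-\pi'.
\end{align*}
Suppose that $a_1=0$. Then $w$ has no neighbors in $\mathcal A(x,z)$. The common neighbor of $w,z$ is not adjacent to $x$, so it lies in $\mathcal A(z,x)$.
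The left side of \eqref{eq:bal} is
\begin{align*}
(a_2-1)n-(a_2n-g+\pi')=-d_1-\pi'.
\end{align*}
In both cases $\pi'=\pi$.
\end{proof}

\begin{proposition} \label{prop:int}
If $t\neq 0$, then $g$ is an integer and $t,n,d_1$ are positive integers.
\end{proposition}
\begin{proof}
By \eqref{eq:tb} and Lemma \ref{lem:pi}, $\pi>0$. Take $x,y,z,w$ as in that lemma, and pick $\xi\in\mathcal A(z,x)$ with $\partial(\xi,w)=3$.

Suppose that $a_1>0$. Let $\eta$ be the common neighbor of $x,\xi$. Then $\partial(\eta,w)=2$, so $\eta\neq y$, and therefore $\partial(\eta,z)=2$.
Lemma \ref{lem:hex} applies to $(x_1,x_2,x_3)=(z,w,\eta)$, with $y_1=x$ and $y_2=\xi$.

Suppose that $a_1=0$. Let $v$ be the common neighbor of $w,z$. Then $\partial(v,x)=\partial(v,\xi)=2$.
Lemma \ref{lem:hex} applies to $(x_1,x_2,x_3)=(x,\xi,v)$, with $y_1=z$ and $y_2=w$.

Thus $g$ is an integer. Since $g\neq 0,-1$ we have $gG>0$. By \eqref{eq:d} and \eqref{eq:tb}, $n(b_2-\pi)=gGb_2$.
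As $\pi\leq b_2$, the number $n$ is positive and rational. By Definition \ref{def:par},
\begin{align*}
n^2+\bigl(\pi+g(a_1-1)\bigr)n-g^2a_2=0.
\end{align*}
So $n$ is an integer, and so is $t=n-gG$. Finally $t=n\pi/b_2>0$ and $d_1=g^2+t$.
\end{proof}

\section{Some formulas and inequalities}

In Sections 5--7 we assume that $D\geq 4$ and $t\neq 0$, and we use Proposition \ref{prop:int} without further mention.
\medskip

\noindent By \eqref{eq:d}, the numbers $d_4$ and $\beta$ have the sign of $g$, and $d_5>1$.
So $d_6=gd_5+d_4(d_5-1)$ has the sign of $g$. Using also $d_7=\beta d_6-d_5$, we find that
\begin{align}
\vert d_6\vert>\vert g\vert d_5, \qquad \qquad d_7>(g^2-1)d_5. \label{eq:d67}
\end{align}
In particular $d_4,d_5,d_6,d_7$ are nonzero. Also
\begin{align}
e_3=\frac{G+t}{g}=s_4-s_2\neq 0, \qquad \qquad e_4=t+d_4+d_4^2>0. \label{eq:e}
\end{align}

\begin{definition} \rm Put
\begin{align*}
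\rho=\omega-\frac{a_1}{g}=\frac{\pi+d_1}{g^2}, \qquad \qquad \tau=\frac{ta_1}{g}.
\end{align*}
\end{definition}

\begin{proposition} \label{prop:b}
The following hold, where the formula for $b_i$ is asserted when $i\leq D$:
\begin{align}
(G+t)c_3&=(n+1)(t\omega+1-d_1), \label{eq:c3}\\
te_3b_3&=\frac{gG}{d_4}\,(G\rho-\tau)-n^2-Gt, \label{eq:b3}\\
te_4b_4&=G\Bigl(\frac{e_3}{d_5}\,(\rho-\tau)-e_3d_1-t\Bigr), \label{eq:b4}\\
te_5b_5&=\frac{e_3d_4}{d_6}\,\bigl(e_3\rho-(\beta+1)\tau\bigr)-G^2-t(\beta+1)(\beta+2), \label{eq:b5}\\
te_6b_6&=e_3\Bigl(\frac{d_4e_4}{d_7}\,(d_4\rho-\beta\tau)-G-t\beta(\beta+2)\Bigr). \label{eq:b6}
\end{align}
\end{proposition}
\begin{proof}
Lemma \ref{lem:poly}(iii) gives $a_i$. Now solve Lemma \ref{lem:poly}(i) together with $b_i+c_i=k-a_i$.
The calculation is laid out in Section 11.
\end{proof}

\noindent We next look at the vectors $E\xi$ for $\xi\in\Gamma(x)$.
The following argument is standard; compare \cite[Section~4.4]{bcn} and \cite{terMult}.

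\begin{lemma} \label{lem:gram}
The following hold.
\begin{enumerate}
\item[\rm (i)] $n+ga_1\geq 0$.
\item[\rm (ii)] If $n+ga_1=0$, then $k/(a_1+1)$ divides $c_D$.
\item[\rm (iii)] If $g>0$, then $m\geq k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $n>0$ we have $\theta^*_2>\theta^*_3$. So the Gram matrix of $\lbrace E\xi\rbrace_{\xi\in\Gamma(x)}$ is a positive multiple of
\begin{align*}
(u-n)J+d_1I+gK.
\end{align*}
Here $u$ is from \eqref{eq:u}, and $K_{\xi\eta}$ is $1$ or $0$ according as $\xi,\eta$ are in the same block or not.
On the vectors with coordinate sum zero, each eigenvalue of this matrix is $d_1$ or $n+ga_1$.
The difference of the characteristic vectors of two blocks has eigenvalue $n+ga_1$. This gives (i).

If $n+ga_1=0$, then $\sum_{\xi\in Y}E\xi$ is the same for all blocks $Y$. Pair this vector with $Ez$, where $z\in\Gamma_D(x)$.
Since $\theta^*_{D-1}\neq\theta^*_D$, all blocks meet $\Gamma_{D-1}(z)$ in the same number of vertices. This gives (ii).

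If $g>0$, then both eigenvalues are positive. So the differences $E\xi-E\eta$ with $\xi,\eta\in\Gamma(x)$ span a space of dimension $k-1$.
They are orthogonal to $Ex\neq 0$, and (iii) follows.
\end{proof}

\begin{proposition} \label{prop:pi}
If $g>0$, then $\pi\leq nd_1-g^2$.
\end{proposition}
\begin{proof}
Write $\kappa=k-\theta$. Fix $x\in X$ and put $f(y)=u-s_{\partial(x,y)}$. Then $f$ is a multiple of $Ex$.
Its mean over $X$ is $0$, and its mean square is $u^2/m$. By Lemma \ref{lem:poly}(ii),
\begin{align*}
S\bigl(u-f(y)\bigr)=\sum_{\xi\in\Gamma(y)}\bigl(f(\xi)-f(y)\bigr)^2.
\end{align*}
Averaging over $y$ and using $Af=\theta f$, we get $S(u)+\lambda u^2/m=2\kappa u^2/m$.
By \eqref{eq:lambda}, $2\kappa-\lambda=k-\theta_2>0$. So Lemma \ref{lem:gram}(iii) gives
\begin{align}
kS(u)/u^2\leq 2\kappa-\lambda. \label{eq:Su}
\end{align}
The polynomial $S$ is determined by $\lambda$ and the values
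\begin{align*}
S(0)=kd_1^2, \qquad \qquad S(d_1)=d_1^2+b_1g^2=d_1^2+(\theta+1)d_1g.
\end{align*}
Using $u=kd_1/\kappa$ we find
\begin{align*}
kS(u)/u^2=\kappa\bigl(1-\theta+(\theta+1)g/d_1\bigr)+\lambda\theta.
\end{align*}
So \eqref{eq:Su} says that $(\theta+1)\bigl((d_1-g)\kappa-d_1\lambda\bigr)\geq 0$. The first factor is positive by \eqref{eq:tb}.
We evaluate the second factor using \eqref{eq:lambda}, \eqref{eq:k}, together with $\theta=Gp+g\omega$, $g\beta=d_1+1$, and $tp=\pi$:
\begin{align*}
g\bigl((d_1-g)\kappa-d_1\lambda\bigr)
&=d_1(g^2\omega-ga_1)-(d_1+1)tp+g(d_1-g)\\
&=nd_1-g^2-\pi. \qedhere
\end{align*}
\end{proof}

\section{The case $t\neq 0$ and $g>0$}

We first reduce this case to $t=1$.

\begin{lemma} \label{lem:t1}
If $g>0$, then $t=1$ and $g\geq 3$.
\end{lemma}
\begin{proof}
Here $G,e_3$ are positive and $\tau\geq 0$. Since $b_4\geq 0$, \eqref{eq:b4} gives $\rho>d_5d_1$.
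By Proposition \ref{prop:pi},
\begin{align}
g^2\rho=\pi+d_1<(n+1)d_1. \label{eq:rho}
\end{align}
Hence $g^2d_5<n+1$. By \eqref{eq:d} this reads $(t-1)g^2+t^2+t<g$, which forces $t=1$ and $g>2$.
\end{proof}

\begin{proposition} \label{prop:pos}
Under Assumption \ref{ASSUME}, it is impossible that $D\geq 4$, $t\neq 0$, and $g>0$.
\end{proposition}
\begin{proof}
Suppose otherwise. By Lemma \ref{lem:t1} we have $g\geq 3$ and
\begin{align*}
t=1, \qquad d_1=g^2+1, \qquad n=g^2+g+1, \qquad d_4=2/g.
\end{align*}
Suppose that $D=4$. Both $n\omega$ and $g^2\omega=\pi+d_1+ga_1$ are integers, and $n$ is prime to $g$. So $\omega$ is an integer.
Setting $b_4=0$ in \eqref{eq:b4}, we get
\begin{align*}
(g+2)(g^2\omega-2ga_1)=(g^2+4)\bigl((g+2)(g^2+1)+g\bigr).
\end{align*}
Reducing modulo $g$ and modulo $g+2$, we see that $g$ divides $8$ and $g+2$ divides $16$. No $g\geq 3$ has both properties.

Suppose that $D\geq 5$. By \eqref{eq:d67}, $e_3^2d_4\leq 50/27<d_6$. By \eqref{eq:rho}, $\rho<2(n+1)\leq 2G^2$.
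Since $\beta>g$ and $\tau\geq 0$, \eqref{eq:b5} gives $e_5b_5<\rho-2G^2<0$. This is impossible, because $e_5>0$.
\end{proof}

\section{The case $t\neq 0$ and $g<0$}

In this section $g=-B$, where $B\geq 2$ is an integer. We have $d_1=B^2+t$ and $n=B(B-1)+t$.
By \eqref{eq:e}, $t\neq B-1$. By Lemma \ref{lem:gram}(i),
\begin{align}
Ba_1\leq n. \label{eq:a1}
\end{align}

\begin{lemma} \label{lem:small}
We have $t\geq B$.
\end{lemma}
\begin{proof}
Suppose that $t\leq B-2$, so that $B\geq 3$. By \eqref{eq:d}, \eqref{eq:d67}, \eqref{eq:e},
\begin{align*}
-1<d_4<0, \qquad 0<e_3<1, \qquad 0<e_4<d_5, \qquad -B-1<\beta<-B.
\end{align*}
Also $e_5<0$ and $e_6=(\beta+1)d_6-d_5>0$.
Since $c_3>0$ and $G+t<0$, \eqref{eq:c3} gives $\omega<(B^2+t-1)/t\leq B^2$. By \eqref{eq:a1}, $a_1<B$. Hence
\begin{align*}
0<\rho<B^2+1, \qquad \qquad 0\leq-\tau<t.
\end{align*}

We have $\rho-\tau<d_1+1$, so $e_3(\rho-\tau)/d_5<e_3d_1+t$. Since $G<0$, \eqref{eq:b4} gives $b_4>0$. Thus $D\geq 5$.

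We have $0<e_3d_4/d_6<1/B$ and $(\beta+1)\tau\geq 0$. So \eqref{eq:b5} gives
\begin{align*}
te_5b_5<(B^2+1)/B-(B-1)^2<0.
\end{align*}
Thus $b_5>0$ and $D\geq 6$.

We have $0<e_4/d_7<1/(B^2-1)$ and
\begin{align*}
d_4(d_4\rho-\beta\tau)<B^2+1+(B+1)(B-2)<2(B^2-1).
\end{align*}
Moreover $-Bd_4=t+1\geq 2$, so that
\begin{align*}
\beta(\beta+2)=B^2-2B-2Bd_4+d_4(d_4+2)>B^2-2B+2.
\end{align*}
Now \eqref{eq:b6} gives
\begin{align*}
te_6b_6/e_3<2+(B-1)-(B^2-2B+2)=-B^2+3B-1<0.
\end{align*}
Thus $b_6<0$, a contradiction.
\end{proof}

\begin{lemma} \label{lem:large}
We have $B=t=2$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:small}, $e_3<0$. Since $b_3>0$ and $b_4\geq 0$, equations \eqref{eq:b3}, \eqref{eq:b4} give
\begin{align}
\pi+d_1-\frac{Bta_1}{B-1}&<\frac{(t+1)\bigl(n^2-(B-1)t\bigr)}{(B-1)^2}, \label{eq:up}\\
\pi+d_1+Bta_1&\geq\bigl(tB^2+(t+1)^2\bigr)\Bigl(B^2+t-\frac{tB}{t-B+1}\Bigr). \label{eq:down}
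\end{align}

Suppose that $B\geq 3$. Put $r=t/(B-1)$, so that $n=(B-1)(B+r)$, $r\leq t/2$, and $Br\leq 3t/2$. By \eqref{eq:a1} and \eqref{eq:up},
\begin{align*}
\pi+d_1+Bta_1&<(t+1)(B+r)^2+tB(B+r)\\
&\leq(2t+1)B^2+(t^3+19t^2+12t)/4.
\end{align*}
Since $t\geq B$, the last factor in \eqref{eq:down} is at least $t$. Comparing the two bounds, we get
\begin{align*}
4(t^2-2t-1)B^2+3t^3-11t^2-8t<0.
\end{align*}
As $t\geq B\geq 3$, this implies $3t^3+25t^2-80t-36<0$. But this cubic equals $30$ at $t=3$ and increases for $t\geq 3$.

Therefore $B=2$. Now \eqref{eq:up}, \eqref{eq:down} read
\begin{align*}
\pi+d_1-2ta_1&<(t+1)(t^2+3t+4),\\
\pi+d_1+2ta_1&\geq(t^2+6t+1)(t^2+t-4)/(t-1).
\end{align*}
Subtracting and using \eqref{eq:a1}, we obtain
\begin{align*}
\frac{t^2-5}{t-1}<a_1\leq\frac{t+2}{2}.
\end{align*}
This range is empty for $t\geq 4$, and it contains no integer for $t=3$. So $t=2$.
\end{proof}

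\begin{proposition} \label{prop:neg}
Under Assumption \ref{ASSUME}, it is impossible that $D\geq 4$, $t\neq 0$, and $g<0$.
\end{proposition}
\begin{proof}
Suppose otherwise. By Lemma \ref{lem:large},
\begin{align*}
g=-2, \qquad t=2, \qquad d_1=6, \qquad n=4, \qquad d_4=-3/2, \qquad d_5=17/4.
\end{align*}
Equations \eqref{eq:b3}, \eqref{eq:b4} become
\begin{align*}
3b_3=36-\pi+4a_1, \qquad \qquad 187b_4=\pi+4a_1-28.
\end{align*}
So $3b_3+187b_4=8(a_1+1)$. By \eqref{eq:a1}, $a_1\leq 2$. It follows that $b_4=0$, $a_1=2$, $b_3=8$, and $\pi=20$.
Hence $D=4$, $\omega=11/2$, and $k=63$. Lemma \ref{lem:poly}(iii) gives $a_4=7$, so $c_4=56$.
Since $n+ga_1=0$, Lemma \ref{lem:gram}(ii) says that $21$ divides $56$, which is false.
\end{proof}

\section{The case $t=0$}

We now turn to classical parameters. For a real $b\neq 0,-1$ write $[i]=1+b+\cdots+b^{i-1}$.
The graph $\Gamma$ has {\it classical parameters} $(D,b,\alpha,\sigma)$ whenever
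\begin{align}
c_i=[i]\bigl(1+\alpha[i-1]\bigr), \qquad b_{i-1}=\bigl([D]-[i-1]\bigr)\bigl(\sigma-\alpha[i-1]\bigr) \label{eq:cl}
\end{align}
for $1\leq i\leq D$. In that case $b$ is an integer \cite[Proposition~6.2.1]{bcn}.
By \cite[Theorem~4.2]{terNew}, a distance-regular graph with $D\geq 3$ has classical parameters with a given $b$
if and only if it has a $Q$-polynomial ordering with $s_i=s_1[i]b^{1-i}$ for $1\leq i\leq D$.

\begin{lemma} \label{lem:cl}
If $t=0$, then $\Gamma$ has classical parameters with $b=g\leq-2$, and
\begin{align}
a_i=[i]\bigl(a_1+b[i-1]\bigr), \qquad b_{i-1}-b_i=b^{i-1}\bigl(a_1+[i]\bigr) \qquad (1\leq i\leq D). \label{eq:diff}
\end{align}
\end{lemma}
\begin{proof}
We have $d_1=g^2$ and $\beta=g+g^{-1}$, so $d_i=g^{3-i}$ for all $i$. By the above criterion, $\Gamma$ has classical parameters with $b=g$.
From $c_2=1$ we get $\alpha=-b/(b+1)$ and $c_3=1-b^3$. So $b\leq-2$.
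To get \eqref{eq:diff}, use \eqref{eq:cl} with $a_1+1=\sigma+\alpha([D]-1)$ and $[i]+[i-1]-1=(b+1)[i-1]$.
\end{proof}

\noindent For $h\geq 1$, a {\it parallelogram} of length $h+1$ is a sequence of vertices $x,y,z,w$ with
\begin{align*}
\partial(x,y)=\partial(z,w)=1, \quad \partial(x,z)=\partial(y,z)=\partial(y,w)=h, \quad \partial(x,w)=h+1.
\end{align*}
The next fact is known (compare \cite{liang}); we include a short proof.

\begin{lemma} \label{lem:par}
If $t=0$, then $\Gamma$ has no parallelograms.
\end{lemma}
\begin{proof}
Let $x,y,z,w$ be a parallelogram of length $h+1$.
By \cite{terKite}, a graph with classical parameters and $b<-1$ has no kites. This means that no triangle has two
vertices at distance $h$, and one at distance $h+1$, from a given vertex. So $\mathcal A(y,w)\subseteq\Gamma_2(x)$.
Let $\nu=\vert\mathcal A(w,y)\cap\Gamma_h(x)\vert$; the other vertices of $\mathcal A(w,y)$ lie in $\Gamma_{h+1}(x)$.
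Apply \eqref{eq:bal} to the pair $y,w$ and the third vertex $x$:
\begin{align*}
a_h(n-s_{h+1})+\nu d_{h+1}=a_h\,\frac{s_h-d_1}{s_h}\,(d_1-s_{h+1}).
\end{align*}
Since $d_i=g^{3-i}$, we have $s_{h+1}-d_1=s_h/g$ and $s_{h+1}-n=(s_h-d_1)/g$. So $\nu=0$. But $z$ is counted by $\nu$.
\end{proof}

\noindent A set $\Delta\subseteq X$ is {\it strongly closed} whenever, for all $x,y\in\Delta$, it contains
every $\xi\in\Gamma(x)$ with $\partial(\xi,y)\leq\partial(x,y)$. By an {\it $i$-space} we mean a strongly closed set that
induces a regular graph of diameter $i$. We quote two results.

\begin{lemma} \label{lem:spaces} {\rm (See \cite{suzuki} for $a_1>0$ and \cite{hpw} for $a_1=0$.)}
In a distance-regular graph with $D\geq 3$, $c_2=1$, $a_2>a_1$, and no parallelograms, any two vertices at distance $i$ lie in an $i$-space.
\end{lemma}

\begin{lemma} \label{lem:near} {\rm (See \cite{dbv}.)}
Consider a $Q$-polynomial distance-regular graph with $D\geq 4$ that is a thick regular near $2D$-gon. That is, $a_1\geq 1$,
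each $\Gamma(x)$ induces a disjoint union of cliques, and $a_i=a_1c_i$ for $1\leq i\leq D$.
Then the graph is a Hamming graph or a dual polar graph. In particular $c_2\geq 2$.
\end{lemma}

\noindent The following inequality is due to Weng \cite{weng}. We give a proof for completeness.

\begin{lemma} \label{lem:fisher}
If $D\geq 4$ and the conclusion of Lemma \ref{lem:spaces} holds, then $(b_1-b_2)(b_3-b_4)\geq(b_2-b_3)^2$.
\end{lemma}
\begin{proof}
Let $\Delta$ be an $i$-space with $i\geq 1$. Its valency is $k-b_i$. If $v,w\in\Delta$ are at distance $\ell$, then $w$ has $b_\ell-b_i$ neighbors in $\Delta\cap\Gamma_{\ell+1}(v)$.
This number is positive for $\ell<i$, since $\Delta$ has diameter $i$.

We claim that if a strongly closed set $\Omega$ contains vertices $v,w\in\Delta$ at distance $i$, then $\Delta\subseteq\Omega$.
Indeed, $\Omega$ contains all neighbors of $v,w$ in $\Delta$. Each neighbor of $v$ in $\Delta$ is at distance $i$ from $w$ or from a neighbor of $w$ in $\Delta$.
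The claim follows because $\Delta$ is connected.

Let $x\in\Delta$ and $\xi\in\Gamma(x)\setminus\Delta$. Pick $v\in\Delta\cap\Gamma_i(x)$, so that $\partial(\xi,v)=i+1$.
By the claim, an $(i+1)$-space on $\xi,v$ is the smallest strongly closed set containing $\Delta$ and $\xi$, and it is the only $(i+1)$-space containing them.
This has two consequences. First, the number of $(i+1)$-spaces between $\Delta$ and an $(i+2)$-space containing $\Delta$ is $(b_i-b_{i+2})/(b_i-b_{i+1})$.
Second, two distinct $(i+1)$-spaces containing $\Delta$ lie in a unique $(i+2)$-space, which is the smallest strongly closed set containing both.

Take a chain $\Delta_1\subset\Delta_2\subset\Delta_3\subset\Delta_4$, where $\Delta_i$ is an $i$-space.
Pick a $2$-space $\Omega$ between $\Delta_1$ and $\Delta_4$ that is not contained in $\Delta_3$.
Each $2$-space between $\Delta_1$ and $\Delta_3$ lies with $\Omega$ in a $3$-space inside $\Delta_4$.
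These $3$-spaces are distinct, since none of them is $\Delta_3$. Therefore
\begin{align*}
\frac{b_2-b_4}{b_2-b_3}\geq\frac{b_1-b_3}{b_1-b_2},
\end{align*}
which is the stated inequality.
\end{proof}

\begin{proposition} \label{prop:zero}
Under Assumption \ref{ASSUME}, it is impossible that $D\geq 4$ and $t=0$.
\end{proposition}
\begin{proof}
Suppose otherwise. By \eqref{eq:diff}, $a_2-a_1=b_1-b_2=b(a_1+b+1)$, and this is nonnegative because $b_1\geq b_2$.

If $a_2=a_1$, then $a_1=-b-1\geq 1$ and $a_1\alpha=b$. So $a_i=a_1c_i$ for $1\leq i\leq D$, by \eqref{eq:cl} and \eqref{eq:diff}.
This contradicts Lemma \ref{lem:near}.

If $a_2>a_1$, then Lemma \ref{lem:fisher} applies, in view of Lemmas \ref{lem:par}, \ref{lem:spaces}. However, \eqref{eq:diff} gives
\begin{align*}
(b_1-b_2)(b_3-b_4)-(b_2-b_3)^2=b^6\bigl(a_1(b-1)-1\bigr)<0,
\end{align*}
a contradiction.
\end{proof}

\section{The classification}

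We now drop Assumption \ref{ASSUME}. The {\it Odd graph} of diameter $D$ has as vertices the $D$-subsets of a $(2D+1)$-set, two subsets being adjacent when they are disjoint.

\begin{lemma} \label{lem:six} {\rm (See \cite[Corollary~30]{lewis} and \cite{mikSix}.)}
A $Q$-polynomial distance-regular graph with $D\geq 3$, $k\geq 3$, and girth at least six is an Odd graph, or a generalized hexagon of order $(1,k-1)$.
In the second case $D=3$.
\end{lemma}

\begin{theorem} \label{thm:main}
For a distance-regular graph $\Gamma$ with diameter $D\geq 4$, the following are equivalent:
\begin{enumerate}
\item[\rm (i)] $\Gamma$ is $Q$-polynomial and $c_2=1$;
\item[\rm (ii)] $\Gamma$ is a cycle or an Odd graph.
\end{enumerate}
\end{theorem}
\begin{proof}
It is well known that (ii) implies (i); see \cite{bannai, bcn}. Assume (i).
By Propositions \ref{prop:pos}, \ref{prop:neg}, \ref{prop:zero} we have $a_2=0$.
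Since $a_2-a_1=b_1-b_2\geq 0$, also $a_1=0$. So the girth is at least six.
If $k=2$ then $\Gamma$ is a cycle. Otherwise $\Gamma$ is an Odd graph by Lemma \ref{lem:six}.
\end{proof}

\begin{corollary}
A $Q$-polynomial distance-regular graph with $D\geq 4$ has girth at most four, unless it is a cycle or an Odd graph.
In particular its girth is not five.
\end{corollary}
\begin{proof}
If $c_2\geq 2$, there is a cycle of length four. Otherwise Theorem \ref{thm:main} applies, and the graphs listed there have girth at least six.
\end{proof}

\begin{corollary}
A distance-regular graph with classical parameters and $D\geq 4$ has $c_2\geq 2$.
\end{corollary}
\begin{proof}
Such a graph is $Q$-polynomial. If $c_2=1$, then \eqref{eq:cl} gives $c_3=1-b^3\geq 9$. But the graphs in Theorem \ref{thm:main}(ii) have $c_3\leq 2$.
\end{proof}

\section{Comments}

Theorem \ref{thm:main} and both corollaries fail for $D=3$. The truncated Witt graph has intersection array $\lbrace 15,14,12;1,1,9\rbrace$,
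classical parameters, and girth five. The collinearity graph of a generalized hexagon of order $(s,s^3)$ with $s\geq 2$ also has classical parameters and $c_2=1$; see \cite[Chapter~6]{bcn}.
The results of Sections 3, 4 do hold for $D=3$. In particular, Proposition \ref{prop:int} is a feasibility condition in that diameter.

\begin{problem} \rm
Classify the $Q$-polynomial distance-regular graphs with $D=3$ and girth five.
\end{problem}

\noindent For $c_2\geq 2$, each sum in the proof of Lemma \ref{lem:hex} can involve up to $c_2$ neighbors of $x_3$.
If these two numbers of neighbors differ, then $g$ is rational with denominator at most $c_2$.

\begin{problem} \rm
Classify the $Q$-polynomial distance-regular graphs with $D\geq 4$ and $c_2=2$.
\end{problem}

\section{Appendix}

This section contains the calculation behind Proposition \ref{prop:b}.
By Lemma \ref{lem:poly}(i) and $b_i+c_i=k-a_i$,
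\begin{align}
e_ib_i&=k(d_i+d_1)-(k-\theta)s_i-a_id_i, \label{eq:solveb}\\
e_ic_i&=k(d_{i+1}-d_1)+(k-\theta)s_i-a_id_{i+1}. \label{eq:solvec}
\end{align}
In \eqref{eq:solvec} set $i=3$, multiply by $g$, and substitute \eqref{eq:k} and $a_3d_4=(n+1)(G\omega-a_1)$. This gives
\begin{align*}
(G+t)c_3=(n+1)\bigl(tp+(t-g^2)\omega+ga_1+1\bigr).
\end{align*}
Since $tp=g^2\omega-d_1-ga_1$, we obtain \eqref{eq:c3}.
\medskip

\noindent Next we express everything in terms of $\rho,\tau$. We have $tp=g^2\rho-d_1$ and $t\omega=t\rho+\tau$.
So \eqref{eq:k} and Lemma \ref{lem:poly}(iii) become
\begin{align*}
tk&=nd_1(\rho-1)+n\tau+t,\\
t(k-\theta)&=n(d_1-g)(\rho-1)+d_1\tau+2t,\\
ta_id_id_{i+1}&=ts_i(s_i-d_1)\rho+s_i\bigl(g^2-(g-1)(s_i-d_1)\bigr)\tau.
\end{align*}
Put $f_i=d_1(d_i+d_1)-(d_1-g)s_i$. For $3\leq i\leq\min(6,D)$, \eqref{eq:solveb} now reads
\begin{align*}
te_ib_i=P_i\rho+Q_i\tau-R_i,
\end{align*}
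where
\begin{align*}
d_{i+1}P_i&=nf_id_{i+1}-ts_i(s_i-d_1),\\
d_{i+1}Q_i&=\bigl(n(d_i+d_1)-d_1s_i\bigr)d_{i+1}-s_i\bigl(g^2-(g-1)(s_i-d_1)\bigr),\\
R_i&=nf_i-t(d_i+d_1-2s_i).
\end{align*}
By \eqref{eq:d} and the recurrence for $d_i$,
\begin{align*}
\begin{array}{c|ccc}
i & s_i & s_i-d_1 & f_i\\ \hline
3 & (\beta+1)g & G & gG\\
4 & \beta G & \beta+1 & G\\
5 & \beta^2+\beta-1 & \beta e_3 & e_3\\
6 & (\beta^2-1)e_3 & (\beta^2+\beta-1)d_4 & e_3d_4
\end{array}
\end{align*}
Substituting these values, we obtain
\begin{align*}
\begin{array}{c|ccc}
i & d_{i+1}P_i & d_{i+1}Q_i & R_i\\ \hline
3 & gG^2 & -gG & n^2+Gt\\
4 & Ge_3 & -Ge_3 & G(e_3d_1+t)\\
5 & e_3^2d_4 & -(\beta+1)e_3d_4 & G^2+t(\beta+1)(\beta+2)\\
6 & e_3d_4^2e_4 & -\beta e_3d_4e_4 & e_3\bigl(G+t\beta(\beta+2)\bigr)
\end{array}
\end{align*}
Every entry in the two tables is a polynomial identity in $g$ and $d_4$, once we put $t=gd_4-1$ and $\beta=g+d_4$.
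The four rows of the second table are \eqref{eq:b3}--\eqref{eq:b6}.

\begin{thebibliography}{99}

\bibitem{bannai} E.~Bannai and T.~Ito.
{\it Algebraic Combinatorics I: Association Schemes}. Benjamin/Cummings, Menlo Park, 1984.

\bibitem{bcn} A.~E.~Brouwer, A.~M.~Cohen, and A.~Neumaier.
{\it Distance-Regular Graphs}. Springer, Berlin, 1989.

\bibitem{caughman} J.~S.~Caughman IV.
Bipartite $Q$-polynomial distance-regular graphs. {\it Graphs Combin.} 20 (2004) 47--57.

\bibitem{dkt} E.~R.~van Dam, J.~H.~Koolen, and H.~Tanaka.
Distance-regular graphs. {\it Electron. J. Combin.} (2016) DS22.

\bibitem{dbv} B.~De Bruyn and F.~Vanhove.
On $Q$-polynomial regular near $2d$-gons. {\it Combinatorica} 35 (2015) 181--208.

\bibitem{hpw} Y.~Huang, Y.~Pan, and C.~Weng.
Nonexistence of a class of distance-regular graphs. {\it Electron. J. Combin.} 22(2) (2015) P2.37.

\bibitem{lang} M.~S.~Lang and P.~Terwilliger.
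Almost-bipartite distance-regular graphs with the $Q$-polynomial property. {\it European J. Combin.} 28 (2007) 258--265.

\bibitem{lewis} H.~A.~Lewis.
Homotopy in $Q$-polynomial distance-regular graphs. {\it Discrete Math.} 223 (2000) 189--206.

\bibitem{liang} Y.~Liang and C.~Weng.
Parallelogram-free distance-regular graphs. {\it J. Combin. Theory Ser. B} 71 (1997) 231--243.

\bibitem{mikZero} \v{S}.~Miklavi\v{c}.
$Q$-polynomial distance-regular graphs with $a_1=0$. {\it European J. Combin.} 25 (2004) 911--920.

\bibitem{mikBip} \v{S}.~Miklavi\v{c}.
On bipartite $Q$-polynomial distance-regular graphs with $c_2=1$. {\it Discrete Math.} 307 (2007) 544--553.

\bibitem{mikSix} \v{S}.~Miklavi\v{c}.
A classification of $Q$-polynomial distance-regular graphs with girth $6$. arXiv:2501.12820 (2025).

\bibitem{suzuki} H.~Suzuki.
Strongly closed subgraphs of a distance-regular graph with geometric girth five. {\it Kyushu J. Math.} 50 (1996) 371--384.

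\bibitem{terMult} P.~Terwilliger.
Eigenvalue multiplicities of highly symmetric graphs. {\it Discrete Math.} 41 (1982) 295--302.

\bibitem{terNew} P.~Terwilliger.
A new inequality for distance-regular graphs. {\it Discrete Math.} 137 (1995) 319--332.

\bibitem{terKite} P.~Terwilliger.
Kite-free distance-regular graphs. {\it European J. Combin.} 16 (1995) 405--414.

\bibitem{terHom} P.~Terwilliger.
2-Homogeneous bipartite distance-regular graphs and the quantum group $U'_q(\mathfrak{so}_6)$. arXiv preprint (2025).

\bibitem{tv} P.~Terwilliger and R.~Vidunas.
Leonard pairs and the Askey--Wilson relations. {\it J. Algebra Appl.} 3 (2004) 411--426.

\bibitem{weng} C.~Weng.
$D$-bounded distance-regular graphs. {\it European J. Combin.} 18 (1997) 211--229.

\end{thebibliography}

\end{document}
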